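\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The Weierstrass Function Has No\\ Spacefilling Loewner Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiples $cW$ of the Weierstrass function are a deterministic model for the driving terms of SLE. They are known to generate simple curves for small $c$, but not for large $c$. We show that, unlike SLE, they have no spacefilling phase: the set of $c$ for which $cW$ generates a curve with non-empty interior is nowhere dense. The simple phase ends at a single threshold $c_*$, and for an open dense set of $c>c_*$ the open sets that are swallowed in one instant are dense in the hulls. The results hold for every integer base and every periodic Lipschitz function in place of the cosine.
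\end{abstract}

\tableofcontents

\section{Introduction and Results}\label{intro}

When the Loewner equation is driven by a multiple $\sqrt\kappa B_t$ of Brownian motion, the resulting curve $SLE_\kappa$ passes through three phases \cite{RS,LSW}. It is simple for $\kappa\le4$. For $4<\kappa<8$ it cuts off open sets which it never enters, and for $\kappa\ge8$ it fills the half-plane. (Definitions are collected in Section \ref{background}.)

The classical deterministic substitute for a Brownian path is the Weierstrass function $W(t)=\sum_{n\ge0}2^{-n/2}\cos(2^nt)$. Lind and Robins \cite{LRob} proved that $cW$ generates a simple curve when $c$ is small and fails to do so when $c$ is large. Zhang and Zinsmeister \cite{ZZ} found further conditions under which Weierstrass functions generate simple curves. These results leave open whether the third phase occurs: does $cW$ generate a spacefilling curve for all sufficiently large $c$? The only restriction known to us is the general theorem of Lind and Rohde \cite{LR} that a spacefilling trace requires Lip$(1/2)$ norm at least $4.0001$, and it concerns a bounded range of $c$.

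We show that the answer is no, and that there is no interval of spacefilling parameters at all. Throughout the paper, $b\ge2$ is an integer, $\phi:\R\to\R$ is a non-constant periodic Lipschitz function, and
\begin{equation}\label{W}
W(t)=\sum_{n=0}^\infty b^{-n/2}\phi(b^nt).
\end{equation}

\begin{thm}\label{main}
The set of $c>0$ for which $cW$ generates a curve with non-empty interior, on $[0,\infty)$ or on some initial time interval, is nowhere dense.
\end{thm}

This follows from two more precise statements. The first says that the change found in \cite{LRob} takes place at a single value of $c$.

\begin{thm}\label{first}
There is $c_*\in(0,\infty]$ such that $cW$ generates a simple curve if $c<c_*$, and does not generate a simple curve on any interval $[0,t]$, $t>0$, if $c>c_*$. For $\phi=\cos$ we have $c_*<\infty$.
\end{thm}

Call a non-empty open subset of $\H$ a \emph{bubble} if all its points join the hull at the same time. Bubbles are characteristic of $SLE_\kappa$ with $4<\kappa<8$. For the Weierstrass function they appear for arbitrarily large $c$.

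\begin{thm}\label{bubbles}
There is an open dense subset $G$ of $(c_*,\infty)$ with the following property. If $c\in G$, then the hulls $K_t$ generated by $cW$ form bubbles at a dense set of times, and the union of the bubbles is dense in $\bigcup_tK_t$.
\end{thm}

Theorem \ref{bubbles} does not assume that a trace exists. We do not decide for which $c\ge c_*$ there is a trace, nor whether the nowhere dense set in Theorem \ref{main} is empty.

Our starting point is the main idea of \cite{LR}. Lind and Rohde observe that a spacefilling trace captures the points of a real interval at pairwise distinct times. They rescale the real flow about a capture time, as in \cite{LMR}, and then add up the increments of the driving term forced by nearby capture times. For large norm this cannot give a contradiction, since \cite{LR} also contains spacefilling examples. What it does give, as we will see, is a real point that escapes capture by narrower and narrower margins before it is finally caught. The self-similarity of $W$ allows us to close up the orbit of this point, at the price of a small change in $c$. A narrow escape then forces the rescaled flow to have an attracting periodic orbit, and such an orbit produces bubbles for a whole interval of parameters.

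Section \ref{background} fixes notation and describes the blow-ups of $W$. Section \ref{cycles} is the core of the paper: it shows that attracting periodic orbits occur for a dense set of parameters. The three theorems are proved in Section \ref{phases}.

\section{Background and Motivation}\label{background}

\subsection{The Loewner equation and bubbles}\label{loewner}

We refer to \cite{La} for the standard facts in this subsection. For a continuous real function $\lambda$, the Loewner equation is
\[
\partial_tg_t(z)=\frac2{g_t(z)-\lambda(t)},\qquad g_0(z)=z.
\]
Let $T_z$ be the lifetime of the solution, $K_t=\{z\in\H:T_z\le t\}$ and $H_t=\H\setminus K_t$. Then $g_t$ maps $H_t$ conformally onto $\H$, and its inverse $f_t$ differs from the identity by a bounded function. Replacing $\lambda$ by $-\lambda$ reflects the hulls, and replacing it by $r\lambda(t/r^2)$ dilates them. Both operations preserve the Lip$(1/2)$ norm $\norm\lambda_{1/2}=\sup|\lambda(t)-\lambda(s)|/\sqrt{|t-s|}$.

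We say that $\lambda$ generates the curve (or trace) $\gamma$ if $H_t$ is the unbounded component of $\H\setminus\gamma[0,t]$ for each $t$. In this case
\begin{equation}\label{tip}
\gamma(t)=\lim_{y\downarrow0}f_t(\lambda(t)+iy).
\end{equation}
Conversely, if this limit exists for all $t$ and is continuous in $t$, then $\lambda$ generates it \cite[Theorem 4.1]{RS}. The curve is \emph{simple} if it is injective and $\gamma(t)\in\H$ for $t>0$. For a simple curve, no real solution of the Loewner equation ever meets the driving term, whatever its starting time.

A trace is disjoint from every bubble. Indeed, let $V$ be a bubble formed at time $T$. Since $V\subset H_t$ for $t<T$, it misses $\gamma[0,T)$. Since $V$ is open and contained in $K_T$, it misses $\overline{H_T}$, which by \eqref{tip} contains $\gamma(t)$ for all $t\ge T$.

It will be convenient to move the parameter from the driving term into the equation. If $g_t$ is driven by $c\lambda$, then $Z(t)=Z_t(z)=g_t(z)/c-\lambda(t)$ satisfies
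\begin{equation}\label{Z}
(Z+\lambda)'=\frac aZ,\qquad a=\frac2{c^2}.
\end{equation}
Thus large $c$ corresponds to small $a$. If $\norm\lambda_{1/2}\le\sigma$, every real or complex solution satisfies
\begin{equation}\label{holder}
\bigl|\,|Z(t)|-|Z(s)|\,\bigr|\le(1+a+\sigma)\sqrt{|t-s|}.
\end{equation}
To see this, put $\delta=\sqrt{|t-s|}$ and move from $t$ towards $s$, stopping when $|Z|\le\delta$ or when $s$ is reached. On the way $|a/Z|\le a/\delta$, so $|Z(t)|\le\max(|Z(s)|,\delta)+(a+\sigma)\delta$. Now exchange $s$ and $t$.

\subsection{Weierstrass functions and their blow-ups}

If $\phi$ has period $P$, then $P^{-1/2}W(Pt)$ is again of the form \eqref{W}. By scaling we may therefore assume that $\phi$ has period $1$. We write $\equiv$ for congruence modulo $1$ and $\Lip$ for the Lipschitz constant, and we fix
\[
\sigma=\frac{2\Lip(\phi)}{1-b^{-1/2}}.
\]
Summing two geometric series gives
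\begin{equation}\label{series}
\Lip(\phi)\sum_{j\in\Z}b^{-j/2}\min(1,b^jh)\le\sigma\sqrt h\qquad(h>0),
\end{equation}
so $\norm W_{1/2}\le\sigma$. Splitting \eqref{W} at $n=m$ shows that for every $m\ge0$ and $T\in\R$,
\begin{equation}\label{zoom}
b^{m/2}\bigl(W(T+b^{-m}t)-W(T)\bigr)=W(b^mT+t)-W(b^mT)+\ell(t),
\end{equation}
where $\Lip(\ell)\le\sigma/2$.

Suppose that $b^p\tau\equiv\tau$, where $p\ge1$ need not be minimal. Let $(\tau_j)_{j\in\Z}$ be the $p$-periodic sequence in $\R/\Z$ with $\tau_j\equiv b^j\tau$ for $j\ge0$. We call
\[
\Lambda_\tau(t)=\sum_{j\in\Z}b^{-j/2}\bigl(\phi(\tau_j+b^jt)-\phi(\tau_j)\bigr)
\]
a \emph{blow-up} of $W$ with \emph{ratio} $\rho=b^{-p}$. It satisfies $\Lambda_\tau(\rho t)=\sqrt\rho\,\Lambda_\tau(t)$, and $\norm{\Lambda_\tau}_{1/2}\le\sigma$ by \eqref{series}. The sum of the terms with $j<0$ has Lipschitz constant at most $\sigma/2$. Hence, whenever $b^mT\equiv\tau$,
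\begin{equation}\label{blowup}
b^{m/2}\bigl(W(T+b^{-m}t)-W(T)\bigr)=\Lambda_\tau(t)+\ell(t),\qquad\Lip(\ell)\le\sigma.
\end{equation}

\subsection{SLE and interval maps}

The following comparison is motivation only. A narrow escape of a real point from the driving term strongly contracts the nearby points. Such escapes also occur in SLE, but Brownian motion does not repeat them systematically. A blow-up of $W$ repeats every event at all smaller scales, and its real flow amounts to the iteration of a map of an interval. The parameters we find are thus analogous to the periodic windows of the real quadratic family, whose density is a deep theorem of Graczyk and \'Swi\c atek \cite{GS} and Lyubich \cite{Ly}. Our situation is much easier, because the maps are increasing, convex and monotone in the parameter. From dynamics we borrow only the familiar device of closing up an almost recurrent orbit.

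\section{Attracting Cycles of the Real Flow}\label{cycles}

We need to let the coefficient in \eqref{Z} vary. Let $\alpha$ be a bounded positive measurable function. A \emph{path for $\lambda$ with coefficient $\alpha$} is a positive continuous function $X$ on an interval such that $X+\lambda$ is locally absolutely continuous and
\[
(X+\lambda)'=\frac\alpha X\quad\text{a.e.}
\]
The path is \emph{captured} at time $T<\infty$ if $X(t)\to0$ as $t\uparrow T$. For constant $\alpha$, paths describe the real points to the right of the driving term. They are determined by their value at one time, and by \eqref{holder} they can be continued in both directions as long as they stay away from $0$.

Let $\Lambda$ be a blow-up with ratio $\rho$. A path $R$ for $\Lambda$ on $(-\infty,0)$ is \emph{periodic} if $R(\rho t)=\sqrt\rho\,R(t)$. Such a path is captured at time $0$. A \emph{cycle} is a periodic path with a constant coefficient $a$, and it is \emph{attracting} if
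\begin{equation}\label{attr}
\int_{-1}^{-\rho}\frac a{R(t)^2}\,dt>\frac12\log\frac1\rho.
\end{equation}
The goal of this section is the following result.

\begin{prop}\label{dense}
Suppose that $W$ has a captured path with constant coefficient $a$. Then there are coefficients arbitrarily close to $a$ for which some blow-up of $W$ has an attracting cycle.
\end{prop}

\subsection{An example: the square root}

The same definitions make sense for $\Lambda(t)=-\sqrt{|t|}$, with any $\rho\in(0,1)$. Here $r\sqrt{|t|}$ is a cycle exactly when $r(1-r)=2a$, and it is attracting when $r<1/2$. For $a<1/8$, that is $c>4$, there are two cycles. They correspond to the attracting and repelling fixed points in \cite[Section 3.2]{LR}. As $a$ increases to $1/8$ they collide, and afterwards there are none. We will see that for a blow-up, too, a repelling cycle can disappear with increasing $a$ only by colliding with an attracting one.

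\subsection{Captured paths}

If $X$ and $\widetilde X$ are paths for the same function, with coefficients $\alpha\le\widetilde\alpha$, then $D=\widetilde X-X$ solves the linear equation
\begin{equation}\label{compare}
D'=\frac{\widetilde\alpha-\alpha}{\widetilde X}-\frac{\alpha}{X\widetilde X}\,D.
\end{equation}
Therefore $X\le\widetilde X$ is preserved forward in time, and $X\ge\widetilde X$ is preserved backward in time. If $\alpha<\widetilde\alpha$, the inequalities immediately become strict. We refer to this as \emph{comparison}.

Our first lemma is a crude form of the capture estimate of \cite{LR}, valid for every norm.

\begin{lemma}\label{capture}
Let $\norm\lambda_{1/2}\le\sigma$, and let $X$ be a path for $\lambda$ with coefficient $\alpha\ge a>0$ that is captured at time $T$. Then, for all $t<T$ in its domain,
\[
X(t)\le\sigma\sqrt{T-t}\qquad\text{and}\qquad
\lambda(T)-\lambda(t)\ge\int_t^T\frac{a\,ds}{X(s)}\ge\frac{2a}\sigma\sqrt{T-t}.
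\]
\end{lemma}

\begin{proof}
Both claims follow from $X(t)+\int_t^T\alpha/X\,ds=\lambda(T)-\lambda(t)$.
\end{proof}

The next lemma says that a Lipschitz perturbation matters less than any change of the coefficient.

\begin{lemma}\label{perturb}
Suppose that $\lambda$ has a captured path with coefficient $\alpha\ge a'$, and let $\ell$ be Lipschitz. Then for each $0<a<a'$, the function $\lambda+\ell$ has a captured path with coefficient $a$, defined on a subinterval of the domain of the first path.
\end{lemma}

\begin{proof}
Let $X$ be the given path. Near its capture time we have $\alpha+X\ell'\ge a$, and there $X$ is a path for $\lambda+\ell$ with coefficient $\alpha+X\ell'$. A path with coefficient $a$ that starts on this part of $X$ stays below $X$ by comparison, so it is captured no later than $X$.
\end{proof}

\subsection{The return map of a blow-up}\label{return}

Fix a blow-up $\Lambda$ with ratio $\rho$. For $\beta,x>0$, let $X$ be the path with constant coefficient $\beta$ and $X(-1)=x$. If it exists on $[-1,-\rho]$, set
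\[
F_\beta(x)=\rho^{-1/2}X(-\rho)-x.
\]
The set of such pairs $(\beta,x)$ is open, and $F$ is continuously differentiable on it. By comparison and the bound $X\ge x-\sigma$, the domain of $F_\beta$ is a ray $(x_\beta,\infty)$ with $0\le x_\beta\le\sigma$, and $F$ is strictly increasing in $\beta$. Differentiating the equation with respect to $x$ gives
\[
F_\beta'(x)=\rho^{-1/2}\exp\Bigl(-\int_{-1}^{-\rho}\frac\beta{X^2}\,dt\Bigr)-1.
\]
So cycles correspond to zeros of $F_\beta$, and attracting cycles to zeros with $F'_\beta<0$. In particular, \emph{the set of coefficients for which $\Lambda$ has an attracting cycle is open}.

The derivative $F_\beta'$ is strictly increasing in $x$ and tends to $\rho^{-1/2}-1>0$ as $x\to\infty$. As $x\downarrow x_\beta$, the minimum of $X$ on $[-1,-\rho]$ tends to $0$, since otherwise $x_\beta$ would belong to the domain. By \eqref{holder}, $X(t)\le\min X+C\sqrt{|t-t_1|}$, where $t_1$ is a minimum point. Hence $\int dt/X^2\to\infty$ and $F'_\beta(x)\to-1$.

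It follows that $F_\beta$ is strictly convex, tends to $+\infty$ as $x\to\infty$, and attains its minimum at a unique point $x^*(\beta)>x_\beta$. Since $F'_\beta$ changes sign there, $x^*(\beta)$ and the minimum value
\[
\mu(\beta)=F_\beta(x^*(\beta))
\]
depend continuously on $\beta$.

We now show that, in the absence of attracting cycles, a periodic path with nearly constant coefficient has no narrow escapes and is uniformly repelling. It is essential that the bounds do not deteriorate as $\rho\to0$.

\begin{lemma}\label{periodic}
Let $0<2\eta<a$, and suppose that $\Lambda$ has no attracting cycle with coefficient in $[a-2\eta,a+2\eta]$. Let $U$ be a periodic path for $\Lambda$ whose coefficient satisfies $|\alpha-a|\le\eta$. Then for all $t<0$,
\[
U(t)\ge\frac{2\eta}\sigma\sqrt{|t|}\qquad\text{and}\qquad
\int_t^{\rho t}\frac{ds}{U(s)^2}\le\frac{\log(1/\rho)}{2(a+2\eta)}.
\]
\end{lemma}

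\begin{proof}
Put $a_0=a-\eta$, $a_1=a+2\eta$ and $y=U(-1)$.

First, $\mu$ has no zero in $[a_0,a_1]$. Suppose that $\mu(\beta)=0$, and take $x\in(x_\beta,x^*(\beta))$, so that $F_\beta(x)>0$. For $\beta'$ slightly smaller than $\beta$ we have $F_{\beta'}(x)>0>F_{\beta'}(x^*(\beta))$. By convexity, $F_{\beta'}$ has negative derivative at its zero between these two points. This is an attracting cycle, contrary to our assumption.

Next, $\mu(a_0)\le0$. Follow the path with coefficient $a_0$ backward from the value $U(-\rho)$ at time $-\rho$. By comparison it stays above $U$, so it reaches time $-1$ with a value $x\ge y$. Since $\rho^{-1/2}U(-\rho)=y$, we get $F_{a_0}(x)=y-x\le0$.

By continuity, $\mu(a_1)<0$. Hence $F_{a_1}$ has a zero $r>x^*(a_1)$. A zero to the left of $x^*(a_1)$ would be attracting, so $F_{a_1}<0$ on $(x_{a_1},r)$. On the other hand, comparison with $U$ shows that $F_{a_1}(y)$ is defined and positive. Thus $y>r$. Let $R$ be the cycle with coefficient $a_1$ and $R(-1)=r$. If $U\le R$ at some time, then the same holds at all later times, and periodicity gives $y\le r$. Therefore $D=U-R$ is positive everywhere.

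Now
\[
D'=-\frac{a_1-\alpha}U-\frac{a_1D}{UR},
\]
so that $D'\le-\eta/U$ and $D'/D\le-a_1/U^2$. The first inequality and Lemma \ref{capture} give
\[
U(t)\ge D(t)\ge\int_t^0\frac{\eta\,ds}{U(s)}\ge\frac{2\eta}\sigma\sqrt{|t|}.
\]
Integrating the second from $t$ to $\rho t$, and using $D(\rho t)=\sqrt\rho\,D(t)$, gives the other claim.
\end{proof}

\subsection{Closing up a captured path}

The next step transfers these bounds from periodic paths to all captured paths of $W$.

\begin{lemma}\label{closing}
Let $0<2\eta<a$, and suppose that no blow-up of $W$ has an attracting cycle with coefficient in $[a-2\eta,a+2\eta]$. Let $X$ be a path for $W$ with coefficient $a$ that is captured at time $T$. Then
\begin{enumerate}
\item[(1)] $X(t)\ge(2\eta/\sigma)\sqrt{T-t}$ for all $t<T$ sufficiently close to $T$;
\item[(2)] no path $\widetilde X>X$ with coefficient $a$ is captured at time $T$.
\end{enumerate}
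\end{lemma}

\begin{proof}
Set $X(T)=0$. For large $m$, consider
\[
X_m(t)=b^{m/2}X(T+b^{-m}t),\qquad-1\le t\le0.
\]
These functions are equicontinuous by \eqref{holder}. By Lemma \ref{capture}, $X_m(t)\le\sigma\sqrt{|t|}$ and $\int_{-1}^0dt/X_m\le\sigma/a$. Choose an infinite set $\mathcal M$ of integers along which $b^mT$ converges in $\R/\Z$ and $X_m$ converges uniformly to a function $X_\infty$. By Fatou's lemma, $X_\infty>0$ almost everywhere. So we can fix $u\in(0,1/2)$, $v\in(0,u/2)$ and $x_0>0$ with
\[
\sigma^2\sqrt{2u}<\eta\qquad\text{and}\qquad X_\infty\ge2x_0\ \text{ on }[-u,-u+v].
\]

Let $m<n$ belong to $\mathcal M$, and put $\rho=b^{m-n}\le1/2$. Let $\delta$ be a real number of least modulus with $\delta\equiv b^mT-b^nT$, and define
\[
T'=T+\frac\delta{b^n-b^m},\qquad\tau=b^mT'.
\]
Then $b^{n-m}\tau\equiv\tau$, so $\Lambda_\tau$ is a blow-up with ratio $\rho$. Moreover $b^n|T'-T|\le2|\delta|$, and $\delta\to0$ as $m\to\infty$, uniformly in $n$. We take $m$ so large that $2|\delta|<u$. Then
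\[
\widehat X(t)=b^{m/2}X(T'+b^{-m}t),\qquad-u\le t\le-\rho u,
\]
is well defined and at most $\sigma\sqrt{2u}$. By \eqref{blowup}, it is a path with coefficient $a$ for $\Lambda_\tau+\ell$, where $\Lip(\ell)\le\sigma$. Observe that
\[
\widehat X(t)=X_m\bigl(t+b^m(T'-T)\bigr),\qquad
\rho^{-1/2}\widehat X(-\rho u)=X_n\bigl(-u+b^n(T'-T)\bigr).
\]
Hence $\widehat X\ge x_0$ on $[-u,-u+v]$ for large $m$, and the mismatch
\[
\varepsilon=\rho^{-1/2}\widehat X(-\rho u)-\widehat X(-u)
\]
tends to $0$ as $m\to\infty$. Both statements are uniform in $n$.

To remove the mismatch, let $\chi(t)=\max(0,1-(t+u)/v)$ and $U=\widehat X+\varepsilon\chi$. Then $U=\widehat X$ on $[-u/2,-\rho u]$ and $U(-\rho u)=\sqrt\rho\,U(-u)$. Furthermore $(U+\Lambda_\tau)'=\alpha/U$, where
\[
\alpha=U\Bigl(\frac a{\widehat X}-\ell'+\varepsilon\chi'\Bigr),\qquad
|\alpha-a|\le\frac{a|\varepsilon|}{x_0}+\bigl(\sigma\sqrt{2u}+|\varepsilon|\bigr)\Bigl(\sigma+\frac{|\varepsilon|}v\Bigr).
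\]
By the choice of $u$, we can fix $m\in\mathcal M$ so that $U>0$ and $|\alpha-a|\le\eta$ for every $n>m$ in $\mathcal M$. The rule $U(\rho t)=\sqrt\rho\,U(t)$ now extends $U$ to a periodic path for $\Lambda_\tau$, and Lemma \ref{periodic} applies.

Write $s_n=T'-ub^{-m}/2$ and $t_n=T'-ub^{-n}$, recalling that $T'$ depends on $n$. In the original variables, the lemma says that
\begin{equation}\label{transfer}
X(t)\ge\frac{2\eta}\sigma\sqrt{T'-t}\ \text{ on }[s_n,t_n],\qquad
\int_{s_n}^{t_n}\frac{a\,dt}{X^2}\le\frac\theta2(n-m)\log b,
\end{equation}
where $\theta=a/(a+2\eta)<1$. As $n\to\infty$ we have $T'\to T$, $t_n\to T$ and $s_n\to T-ub^{-m}/2$. This proves (1).

Suppose that $\widetilde X>X$ has coefficient $a$ and is captured at time $T$. Let $D=\widetilde X-X$, and fix $s<T$ close to $T$. By \eqref{compare} we have $D'/D\ge-a/X^2$, so \eqref{transfer} gives $D(t_n)\ge D(s)\,b^{-\theta(n-m)/2}$ for large $n\in\mathcal M$. But Lemma \ref{capture} gives $D(t_n)\le\widetilde X(t_n)\le\sigma\sqrt{2u}\,b^{-n/2}$. Since $\theta<1$, this is impossible, and (2) follows.
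\end{proof}

\subsection{Proof of Proposition \ref{dense}}

\begin{proof}[Proof of Proposition \ref{dense}]
If the proposition is false, then the hypothesis of Lemma \ref{closing} holds for some $\eta>0$. Suppose that the given captured path has the value $x_1$ at time $t_0$. For $0<x\le x_1$, let $X^x$ be the path with coefficient $a$ and $X^x(t_0)=x$. By comparison it is captured at a time $T(x)$ that is non-decreasing in $x$. By Lemma \ref{closing}(2), $T$ is strictly increasing. We are thus in the situation of \cite{LR}: the points of an interval are captured at distinct times.

We claim that $T$ is not continuous on any subinterval. Otherwise its range contains an interval $[T_1,T_2]$ with $T_1<T_2$. Divide this interval into $N$ equal parts and apply Lemma \ref{capture} at the right endpoint of each. Adding the increments gives
\[
W(T_2)-W(T_1)\ge\frac{2a}\sigma\sqrt{N(T_2-T_1)},
\]
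which is absurd for large $N$.

By continuous dependence on the initial value, $T$ is lower semicontinuous, and hence left-continuous. So every subinterval of $(0,x_1)$ contains a point $\xi$ with $T(\xi+)>T(\xi)$. The paths starting just above $\xi$ have a narrow escape at time $T(\xi)$. Indeed, for $t<T(\xi)$, \eqref{holder} gives
\[
\limsup_{x\downarrow\xi}X^x(T(\xi))\le X^\xi(t)+(1+a+\sigma)\sqrt{T(\xi)-t},
\]
and the right side tends to $0$ as $t\uparrow T(\xi)$. Since $T(x)\ge T(\xi+)$ for $x>\xi$, it follows that
\begin{equation}\label{narrow}
\frac{X^x(T(\xi))}{\sqrt{T(x)-T(\xi)}}\longrightarrow0\qquad\text{as }x\downarrow\xi.
\end{equation}

We now construct nested non-degenerate closed intervals $I_j\subset(0,x_1)$, starting from an arbitrary $I_0$. Given $I_{j-1}$, use monotonicity to choose an open subinterval on which $T$ varies by less than $1/j$. Choose a point $\xi$ as above in this subinterval, and put $t_j=T(\xi)$. By \eqref{narrow}, there is a closed interval $I_j\subset I_{j-1}$, just to the right of $\xi$, such that
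\[
0<T(x)-t_j<\frac1j\quad\text{and}\quad X^x(t_j)\le\frac1j\sqrt{T(x)-t_j}\qquad\text{for all }x\in I_j.
\]
For $x\in\bigcap_jI_j$, the path $X^x$ contradicts Lemma \ref{closing}(1).
\end{proof}

\section{The Phases of the Weierstrass Function}\label{phases}

Let $A$ be the set of $a>0$ for which $W$ or $-W$ has a captured path with coefficient $a$. Put $a_*=\sup A$, with $a_*=0$ if $A$ is empty, and define
\[
c_*=\sqrt{2/a_*}.
\]
By Lemma \ref{perturb}, $(0,a_*)\subset A$. By Lemma \ref{capture}, $a_*\le\sigma^2/2$, so $c_*>0$. Note that $-W$ is also of the form \eqref{W}, so Section \ref{cycles} applies to it as well.

\subsection{Proof of Theorem \ref{first}}

Below the threshold we follow the approach of Rohde, Tran and Zinsmeister \cite{RTZ} to the theorem of \cite{MR,Li} on norms less than $4$: a cone condition for the backward flow implies a derivative estimate. Here the cone condition comes from compactness.

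\begin{lemma}\label{cone}
Let $a>a_*$. There is $M\ge1$ such that every solution $Z=X+iY$ in $\H$ of $(Z+W)'=a/Z$ on an interval $[s,t]$, with $X(t)=0$, satisfies $|X(s)|\le MY(s)$.
\end{lemma}

\begin{proof}
Suppose that for every $j$ there is such a solution with $|X(s)|\ge jY(s)$. We suppress $j$ from the notation. Decreasing $t$, passing to a subsequence, and replacing $(Z,W)$ by $(-\overline Z,-W)$ if necessary, we may assume that $X>0$ on $[s,t)$. For $s\le r\le t$,
\[
X(r)+\int_r^t\frac{aX}{|Z|^2}=W(t)-W(r),\qquad(Y^2)'=-\frac{2aY^2}{|Z|^2}.
\]
Let $d=t-s$, and let $\omega\le\sigma\sqrt d$ be the oscillation of $W$ on $[s,t]$. Then $X\le\omega$ and $Y\le\omega/j$ on $[s,t]$. For large $j$, the second equation gives $\int_s^tY^2/|Z|^2\le d/2$. Hence, by the first equation,
\[
\frac{ad}2\le\int_s^t\frac{aX^2}{|Z|^2}\le\omega\max X\le\omega^2.
\]
Since $W$ is bounded, so is $d$. We also obtain $\max X\ge a\sqrt d/(2\sigma)$.

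Let $m\ge0$ be the least integer with $b^md\ge1$, so that $b^md$ is bounded. Consider the rescaled solutions $b^{m/2}Z(t+b^{-m}r)$ for $-b^md\le r\le0$. Their imaginary parts tend to $0$ uniformly, and their moduli are equicontinuous by \eqref{holder}. Along a subsequence they converge to a continuous function $X_\infty\ge0$ that vanishes at $0$ but not identically. By \eqref{zoom}, we may assume that the driving terms converge to $W(\tau+\cdot)+\ell$, for some $\tau\in\R$ and some Lipschitz function $\ell$. From a point where $X_\infty$ is positive up to its next zero, $X_\infty$ is a captured path for this function with coefficient $a$. Lemma \ref{perturb} now gives $(0,a)\subset A$, contradicting $a>a_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $c<c_*$, $a=2/c^2$ and $\lambda=cW$. Fix $t,y>0$, put $z=f_t(\lambda(t)+iy)$, and write $Z_s(z)=X(s)+iY(s)$. Then $Z_t(z)=iy/c$, so $|X|\le MY$ on $[0,t]$ by Lemma \ref{cone}. With $q=(M^2-1)/(M^2+1)<1$, we get
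\[
\log|f_t'(\lambda(t)+iy)|=\int_0^ta\,\frac{X^2-Y^2}{|Z|^4}\,ds\le q\int_0^t\frac{a\,ds}{|Z|^2}=q\log\frac{Y(0)}{Y(t)}.
\]
Since $Y(0)^2\le Y(t)^2+2at$, the derivative is $O(y^{-q})$ as $y\to0$, uniformly for bounded $t$. So the limit \eqref{tip} is locally uniform, and $\lambda$ generates a curve $\gamma$.

The cone condition also gives $Y(s)^2\ge2a(t-s)/(1+M^2)$. Thus, for $s<t$, the point $g_s(z)$ stays in a compact subset of $\H$ as $y\to0$, and so $\gamma(t)\in H_s$. Since $\gamma(s)\notin H_s$, the curve is simple.

Now let $c>c_*$, and choose $a'$ with $2/c^2<a'<a_*$. By periodicity, one of $\pm W$ has a captured path with coefficient $a'$ within some time interval $[0,N]$. The function $b^{-m/2}W(b^mt)$ differs from $W$ by a Lipschitz function. By scaling and Lemma \ref{perturb}, one of $\pm W$ has a captured path with coefficient $2/c^2$ within $[0,Nb^{-m}]$, for every $m$. So $cW$ does not generate a simple curve on any initial interval.

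Finally we show that $c_*<\infty$ whenever $\phi$ attains its maximum exactly at the integers, as the normalized cosine does. As in \cite{LRob}, we look at the maximum of $W$. For $-1/2\le t<0$, choose $n\ge0$ with $1/(2b)<b^n|t|\le1/2$. All terms in the series for $W(0)-W(t)$ are non-negative, and the $n$-th one is at least $2k\sqrt{|t|}$, for a constant $k=k(b,\phi)>0$. Therefore
\[
X(t)=W(0)-W(t)-k\sqrt{|t|}
\]
is a captured path for $W$ with coefficient $kX/(2\sqrt{|t|})\ge k^2/2$. By Lemma \ref{perturb}, $a_*\ge k^2/2$.
\end{proof}

\subsection{Proof of Theorem \ref{bubbles}}

We first show that an attracting cycle carries an open set of complex points into the capture, even after a Lipschitz perturbation of the driving term.

\begin{lemma}\label{basin}
Suppose that the blow-up $\Lambda$ has an attracting cycle $R$ with coefficient $a$. Then there are $u>0$ and an open disc $\Delta\subset\H$ such that, whenever $\Lip(\ell)\le\sigma$, every solution of
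\[
(Z+\Lambda+\ell)'=\frac aZ,\qquad Z(-u)\in\Delta,
\]
exists on $[-u,0)$ and tends to $0$ as $t\uparrow0$.
\end{lemma}

\begin{proof}
By periodicity, $R(t)\ge k\sqrt{|t|}$ for some $k>0$. Choose $\epsilon\in(0,1/2)$ so that \eqref{attr} still holds when its left side is multiplied by $1-\epsilon$. Counting the complete periods in $[s,t]$ gives
\[
\exp\Bigl(-(1-\epsilon)\int_s^t\frac a{R^2}\Bigr)\le\rho^{-1/2}\sqrt{|t|/|s|}\qquad(s<t<0).
\]
The difference $E=Z-R$ satisfies $E'=-aE/(RZ)-\ell'$. As long as $|E|\le\epsilon R$, we have $\Re\bigl(a/(RZ)\bigr)\ge(1-\epsilon)a/R^2$, and variation of constants yields
\[
|E(t)|\le\rho^{-1/2}\sqrt{|t|}\,\Bigl(\frac{|E(-u)|}{\sqrt u}+2\sigma\sqrt u\Bigr).
\]
Choose $u,\delta>0$ with $\rho^{-1/2}(\delta+2\sigma\sqrt u)<\epsilon k$. If $|E(-u)|<\delta\sqrt u$, then the inequality $|E|<\epsilon R$ persists on all of $[-u,0)$. So any disc in $\{\zeta\in\H:|\zeta-R(-u)|<\delta\sqrt u\}$ can serve as $\Delta$.
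\end{proof}

\begin{proof}[Proof of Theorem \ref{bubbles}]
Let $G$ be the set of $c>c_*$ for which some blow-up of $W$ or $-W$ has an attracting cycle with coefficient $a=2/c^2$. It is open by Section \ref{return}, and dense in $(c_*,\infty)$ by Proposition \ref{dense}.

Fix $c\in G$. By reflection we may assume that the cycle belongs to a blow-up $\Lambda_\tau$ of $W$. Take $u$ and $\Delta$ from Lemma \ref{basin}. Suppose that $b^mT\equiv\tau$ and that $t=T-ub^{-m}\ge0$. By \eqref{blowup}, all points of the non-empty open set
\begin{equation}\label{bubble}
\{z\in H_t:\ b^{m/2}Z_t(z)\in\Delta\}
\end{equation}
have lifetime $T$, so this set is a bubble. Such times $T$ are dense in $[0,\infty)$.

It remains to show that the bubbles are dense in the hulls. Let $B$ be an open disc with $\overline B\subset\H$ whose center lies in some hull. It suffices to prove that $\overline B$ meets the closure of the union of the bubbles. Let $t_1>0$ be the first time at which $K_t$ meets $\overline B$. For $t<t_1$, the functions $\Im g_t$ are positive and harmonic in $B$, and they decrease in $t$. By Harnack's theorem, their limit as $t\uparrow t_1$ is either identically zero or everywhere positive. In the first case $B$ is itself a bubble.

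In the second case $B\subset H_{t_1}$, and there is $w\in\partial B$ with $T_w=t_1$. For $t<t_1$, \eqref{holder} gives
\[
\limsup_{B\ni z\to w}|Z_{t_1}(z)|\le|Z_t(w)|+(1+a+\sigma)\sqrt{t_1-t},
\]
and the right side tends to $0$ as $t\uparrow t_1$. So $g_{t_1}$ maps the radius of $B$ that ends at $w$ onto a curve in $\H$ that ends at $cW(t_1)$. By Lindel\"of's theorem, $f_{t_1}$ has the non-tangential limit $w$ at $cW(t_1)$.

For each $m$, choose $T$ with $b^mT\equiv\tau$ and $t=T-ub^{-m}\in[t_1,t_1+b^{-m}]$. Let $\zeta$ be the center of $\Delta$, and let $z_m$ be the point of the bubble \eqref{bubble} with $Z_t(z_m)=b^{-m/2}\zeta$. Since $\Im Z$ decreases in time, and by \eqref{holder},
\[
\Im Z_{t_1}(z_m)\ge b^{-m/2}\Im\zeta,\qquad|Z_{t_1}(z_m)|\le b^{-m/2}(|\zeta|+1+a+\sigma).
\]
Thus $g_{t_1}(z_m)\to cW(t_1)$ non-tangentially, and therefore $z_m\to w$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

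\begin{proof}[Proof of Theorem \ref{main}]
The set $(0,c_*)\cup G$ is open and dense in $(0,\infty)$. For $c<c_*$ the trace is a countable union of Jordan arcs, so it has empty interior by Baire's theorem. For $c\in G$, any disc contained in a trace would lie in $\bigcup_tK_t$, and so it would meet a bubble by Theorem \ref{bubbles}. But we saw in Section \ref{loewner} that a trace is disjoint from every bubble.
\end{proof}

\noindent{\bf Remark.} A cycle is a captured path, so by \eqref{blowup} and Lemma \ref{perturb} its coefficient is at most $a_*$. Together with Proposition \ref{dense}, this shows that the first transition is determined by periodic data: $c_*$ is the infimum of those $c$ for which some blow-up of $W$ or $-W$ has a cycle with coefficient $2/c^2$.

\end{document}
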